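\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bmF}{\bm{F}}
\newcommand{\bmG}{\bm{G}}
\newcommand{\bmH}{\bm{H}}
\newcommand{\bmL}{\bm{L}}
\newcommand{\bmN}{\bm{N}}
\newcommand{\frakf}{\mathfrak{f}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
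\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Translates of homogeneous measures without linearization]{Translates of homogeneous measures of observable subgroups: a proof without linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bmH$ be an observable $\Q$-subgroup of a linear algebraic group $\bmG$ over $\Q$, and let $\mu_H$ be the invariant measure, possibly infinite, on its closed orbit in an arithmetic quotient $G/\Gamma$. R.~Zhang proved that a sequence of translates of $\mu_H$ either leaves every compact set or has a subsequence that converges, up to scalars, to a homogeneous measure. We give a short proof of this theorem in full generality, with the identification of the limit and of the scalars. The only dynamical inputs are Ratner's measure classification and the non-divergence estimate of Kleinbock--Margulis. Neither the linearization technique nor the theorem of Eskin--Mozes--Shah is used.
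\end{abstract}

\maketitle
\tableofcontents

\section*{Convention}

Bold letters denote linear algebraic groups over $\Q$. For such a group $\bmF$, we write $F$ for the identity component of the Lie group $\bmF(\R)$, $\frakf$ for its Lie algebra, and $X^*(\bmF)$ for the group of $\Q$-characters. Algebraic subgroups, characters and representations are always defined over $\Q$, and representations have finite dimension.

Throughout, $\bmG$ is connected, $\Gamma\subset G\cap\bmG(\Q)$ is commensurable with $\bmG(\Z)$, and $\Gamma_F:=\Gamma\cap F$. Each representation $V$ of $\bmG$ is given a $\Gamma$-stable lattice $V(\Z)\subset V(\Q)$ and a Euclidean norm on $V(\R)$. Exterior powers get the induced ones. An \textbf{$\bmF$-eigenvector} is a non-zero rational vector that spans an $\bmF$-stable line. The length of a shortest non-zero vector of a lattice $\Lambda$ is $\sys(\Lambda)$.

Convergence of measures is tested on continuous functions of compact support. We write $[\mu_n]\to[\mu]$ if $a_n^{-1}\mu_n\to\mu$ for some numbers $a_n>0$.

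\section{Introduction}

This note is about the limits of the translates $(g_n)_*\mu_H$ of the invariant measure on a closed orbit $H\Gamma/\Gamma$. The question arose in the counting of integral points on homogeneous varieties \cite{DRS,EM}. For orbits of finite volume it was answered by Eskin--Mozes--Shah \cite{EMS,EMScorr}, by means of Ratner's theorem \cite{Rat} and the linearization technique of Dani--Margulis \cite{DM}. Orbits of infinite volume were treated by Oh--Shah \cite{OS} for the diagonal torus of $\SL_2$, and by Shapira--Zheng \cite{SZ} for that of $\SL_n$. The general theorem is due to Zhang \cite{Zha}. Our purpose is to give it a simpler proof.

\begin{defi}\label{defObs}
A subgroup $\bmF$ of $\bmG$ is \textbf{observable} if it is the stabilizer of a rational vector in a representation of $\bmG$. Equivalently \cite{BHM}, every representation of $\bmF$ embeds in a representation of $\bmG$. We call $(\bmG,\bmH,\Gamma)$ an \textbf{observable triple} if $\bmH$ is a connected observable subgroup of $\bmG$.
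\end{defi}

If $\bmF$ is observable, then $F/\Gamma_F\to G/\Gamma$ is a closed embedding, because $\Gamma$-orbits of rational vectors are discrete. Its image carries a locally finite $F$-invariant measure $\mu_F$, unique up to a scalar.

\subsection{The theorem and its refinement}

The next two statements are Theorems 1.2 and 1.3 of \cite{Zha}.

\begin{thm}\label{thmMain}
For an observable triple $(\bmG,\bmH,\Gamma)$ and a sequence $\{g_n\}$ in $G$, one of the following holds.
\begin{enumerate}
\item Each compact subset of $G/\Gamma$ meets $g_nH\Gamma/\Gamma$ for only finitely many $n$.
\item There are $\delta\in G$ and an observable subgroup $\bmL$ of $\bmG$ such that $[(g_n)_*\mu_H]\to[\delta_*\mu_L]$ along a subsequence.
\end{enumerate}
\end{thm}

\begin{thm}\label{thmGamma}
Let $(\bmG,\bmH,\Gamma)$ be an observable triple, $\gamma_n\in\Gamma$ and $\bmH_n:=\gamma_n\bmH\gamma_n^{-1}$. Let $\bmL$ be an observable subgroup of $\bmG$ that contains every $\bmH_n$ and has the following property:
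\begin{itemize}
\item[(M)] in any representation of $\bmL$, a rational vector fixed by $\bmH_n$ for infinitely many $n$ is fixed by $\bmL$.
\end{itemize}
Then $[(\gamma_n)_*\mu_H]\to[\mu_L]$.
\end{thm}

Property (M) is the ``potential minimality'' of \cite{Zha}. None of the groups is assumed reductive, and both $\mu_H$ and $\mu_L$ may be infinite. The formula for the scalars and the convergence of the orbits, also proved in \cite{Zha}, are recovered in Section \ref{secCompl}.

\subsection{Comparison with earlier work}

The only earlier proof known to us is that of \cite{Zha}. It extends the main technical theorem of \cite{EMS} to groups with characters by retracing its proof, and so depends on linearization. It then sorts the weights of $\bmH$ into three classes, splits the associated polytopes approximately into products, and proves equidistribution inside the group generated by the $\bmH_n$. That group need not have a closed orbit, so a second argument modifies the sequence $\{\gamma_n\}$ in order to reach $\bmL$.

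The proof below differs in two ways.
\begin{itemize}
\item \emph{Non-divergence replaces linearization.} A lattice vector in a subspace $A$ becomes short when $A$ is contracted. We contract $A$, expand $A^\perp$, and apply the same estimate that gives tightness. This shows that limit measures vanish on all proper real algebraic subsets of $L$ (Lemma \ref{lemAvoid} and Corollary \ref{coroZariski}). No analysis of the singular sets or of their self-intersections is needed.
\item \emph{One concave function replaces the two-stage argument.} We work in $\bmL$ from the start, and record only the shortest $\bmH_n$-eigenvector that is not an $\bmL$-eigenvector. All that is needed about polytopes then follows from a homothety (Lemma \ref{lemPoly}).
\end{itemize}
The two dynamical theorems we quote, Theorems \ref{thmKM} and \ref{thmRatner}, are already inputs of \cite{Zha}. No result of \cite{EMS}, \cite{SZ} or \cite{Zha} is assumed.

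Several ideas are borrowed. Lemma \ref{lemNondiv} is Zhang's exterior power argument \cite[Proposition 2.4]{Zha}, which we reprove. The use of polytopes comes from \cite{SZ,Zha}, and the tensor product in Lemma \ref{lemPoly} from \cite[Section 3.3]{Zha}. Producing unipotent invariance and then working modulo a normal subgroup is the scheme of \cite{EMS}. The closest precedent we know for Lemma \ref{lemAvoid} is in Kim--Oh \cite[Section 7]{KO}. In the setting of the quantitative Oppenheim problem they derive an avoidance estimate from quantitative non-divergence, the obstruction being a rational subspace close to an exceptional one.

\subsection{Organization of the paper}

Section \ref{secNondiv} contains the non-divergence lemma. In Section \ref{secEqui} we cut the translated orbit into pieces of finite measure. Section \ref{secPoly} shows that most pieces are ``deep'' and reduces both theorems to the equidistribution of deep pieces. This is proved in Sections \ref{secI} and \ref{secII}.

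\section{Eigenvectors and non-divergence}\label{secNondiv}

We use the estimate of Kleinbock--Margulis in the following form.

\begin{thm}[\cite{KM}]\label{thmKM}
Let $\theta$ be a real analytic map from an open subset of $\R^d$ to $\GL_k(\R)$. Each point of the domain is the center of a ball $D$ with the following property. For all $c,\eta>0$ there is $\ep>0$ such that, if $T\in\GL_k(\R)$ satisfies
\[
\sup_{x\in D}\|T\theta(x)v\|\geq c\qquad\text{for all } 1\le j\le k \text{ and } 0\neq v\in\wedge^j\Z^k,
\]
then $\{x\in D\mid \sys(T\theta(x)\Z^k)<\ep\}$ has Lebesgue measure less than $\eta$.
\end{thm}

This is \cite[Theorem 5.2]{KM}. The $(C,\alpha)$-goodness required there holds uniformly in $T$ and $v$ by \cite[Lemma 3.1, Proposition 3.4]{KM}, since the coordinates of $T\theta(x)v$ are linear combinations of the minors of $\theta(x)$. It will be important that $T$ is an arbitrary invertible matrix.

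For a vector space $V$ and $j,l\ge1$, put $V_{j,l}:=\wedge^l(\wedge^jV)$. Only finitely many of these spaces are non-zero.

\begin{lem}\label{lemNondiv}
Let $(\bmG,\bmH,\Gamma)$ be an observable triple, $V$ a representation of $\bmG$, and $\sigma$ a finite measure that is absolutely continuous with respect to $\mu_H$. For all $c,\eta>0$ there is $\ep>0$ with the following property. If $T\in\GL(V(\R))$ satisfies $\|Tw\|\geq c$ for every integral $\bmH$-eigenvector $w$ in every $V_{j,l}$, then
\[
\sigma\{h\Gamma\mid \sys(ThV(\Z))<\ep\}<\eta .
\]
\end{lem}

\begin{proof}
Lift $\sigma$ to a finite absolutely continuous measure on $H$. Apart from mass $\eta/2$, it is carried by finitely many coordinate balls $D\subset H$ as in Theorem \ref{thmKM}, where $\theta$ is the action on $V$. By absolute continuity, it suffices to check the hypothesis of that theorem on each $D$, with a constant independent of $T$.

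Fix $D$ and $j$. Let $\mathcal A$ be the linear span of the image of $H$ in $\End(\wedge^jV(\R))$. Since $D$ is Zariski dense in $\bmH$, the space $\mathcal A$ is defined over $\Q$ and is spanned by the image of $D$. So it has a basis of integral matrices $M_i$, and there is $C$ such that
\[
\|TM_iv\|\leq C\sup_{h\in D}\|Thv\|\qquad\text{for all } T,\ v,\ i.
\]
Let $0\ne v\in\wedge^jV(\Z)$. The integral vectors $M_iv$ span the $\bmH$-stable space $\mathcal Av$, of dimension $l\geq1$ say. The wedge product of a basis chosen among them is an integral $\bmH$-eigenvector $w\in V_{j,l}$. Hence $c\leq\|Tw\|\leq (C\sup_{h\in D}\|Thv\|)^l$, which is the required bound.
\end{proof}

\section{Equidistribution of translates by $\Gamma$}\label{secEqui}

We take the notation and hypotheses of Theorem \ref{thmGamma}, and put $\mu_n:=(\gamma_n)_*\mu_H$. These are locally finite measures on the closed set $X:=L\Gamma/\Gamma\cong L/\Gamma_L$, so we may work in $X$. Every normal subgroup is the kernel of a representation. Thus (M) gives:
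\begin{equation}\label{eqNormal}
\text{no proper normal subgroup of $\bmL$ contains $\bmH_n$ for infinitely many $n$.}
\end{equation}
In particular $\bmL$ is connected.

\subsubsection*{Fibration of the measures}
We recall some standard facts on a connected subgroup $\bmF$ of $\bmG$. Let ${}^\circ\bmF$ be the identity component of the common kernel of its characters. It has no non-trivial characters, and $\bmF/{}^\circ\bmF$ is a split torus. Put $\fraks_F:=\Hom(X^*(\bmF),\R)$ and define
\[
\pi_F:F\to\fraks_F,\qquad \la\chi,\pi_F(g)\ra=\log\chi(g).
\]
This is a surjective homomorphism with kernel ${}^\circ F$, and $\Gamma_F$ is a lattice in ${}^\circ F$ \cite{BHC}. So $\pi_F$ descends to $F/\Gamma_F$, and each fibre has a unique ${}^\circ F$-invariant probability measure. The integral of these measures against Lebesgue measure on $\fraks_F$ is the $F$-invariant measure.

A character $\psi$ of $\bmL$ occurs in a representation of $\bmG$, as $\bmL$ is observable. The characters $h\mapsto\psi(\gamma_nh\gamma_n^{-1})$ of $\bmH$ occur in the same representation, so there are finitely many of them. After splitting the sequence into finitely many subsequences, we may assume that the resulting map $p^*:X^*(\bmL)\to X^*(\bmH)$ is independent of $n$. It is injective by \eqref{eqNormal}. Its dual $p:\fraks_H\to\fraks_L$ is therefore surjective, and
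\[
\pi_L(\gamma_nh\gamma_n^{-1})=p(\pi_H(h))\qquad\text{for } h\in H.
\]
Put $W:=\ker p$, and identify $\fraks_H$ with $W\oplus\fraks_L$ so that $p$ is the projection. Fix Lebesgue measures on $W$ and $\fraks_L$, both written $\Vol$; on a zero space we take the unit mass. Give $\fraks_H$ the product measure. This normalizes $\mu_H$ and $\mu_L$.

\subsubsection*{The pieces}
Fix a cube $Q\subset W$ of volume one and a closed ball $B\subset\fraks_L$. Let $X_B:=\pi_L^{-1}(B)\subset X$, and let $\sigma$ be the restriction of $\mu_H$ to $\pi_H^{-1}(Q+B)$. For $t\in W$ choose $h_t\in H$ with $\pi_H(h_t)=t$, and set
\[
b_{n,t}:=\gamma_nh_t\gamma_n^{-1}\in H_n\cap{}^\circ L,\qquad \nu_{n,t}:=(\gamma_nh_t)_*\sigma .
\]
Since $(h_t)_*\sigma$ is the restriction of $\mu_H$ to $\pi_H^{-1}(t+Q+B)$, Fubini's theorem gives
\begin{equation}\label{eqPieces}
\mu_n|_{X_B}=\int_W\nu_{n,t}\,dt,\qquad (\pi_L)_*\nu_{n,t}=\Vol|_B .
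\end{equation}

We also note that for a faithful representation $V$ of $\bmG$ and any $\ep>0$,
\begin{equation}\label{eqMahler}
\{g\Gamma\in X_B\mid\sys(gV(\Z))\geq\ep\}\quad\text{is compact.}
\end{equation}
Indeed, ${}^\circ\bmL$ has no non-trivial characters, so it lies in $\SL(V)$ and is observable there by Chevalley's theorem. Hence ${}^\circ L/\Gamma_L$ maps properly to the space of lattices in $V(\R)$. As $X_B\subset E\cdot{}^\circ L\Gamma/\Gamma$ for a compact $E\subset L$, Mahler's criterion gives \eqref{eqMahler}.

\subsection{Polytopes}\label{secPoly}

\begin{defi}
For a representation $V$ of $\bmG$ and $t\in W$, let
\[
\beta_{n,V}(t):=\inf_w\,\log\|b_{n,t}w\|,
\]
where $w$ ranges over the integral $\bmH_n$-eigenvectors in $V$ that are not $\bmL$-eigenvectors, and $\inf\emptyset=+\infty$. A sequence $\{t_n\}$ in $W$, indexed by an infinite set of $n$, is \textbf{deep} if $\beta_{n,V}(t_n)\to+\infty$ for every $V$.
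\end{defi}

Each such $w$ satisfies $\gamma_nh\gamma_n^{-1}w=\chi(h)w$ for $h\in\bmH$, where $\chi$ lies in the finite set $\Phi$ of characters of $\bmH$ that occur in $V$. Let $m_n(\chi)\in(0,+\infty]$ be the least norm of such a $w$ with character $\chi$. Then
\begin{equation}\label{eqBeta}
\beta_{n,V}(t)=\min_{\chi\in\Phi}\big(\la\chi,t\ra+\log m_n(\chi)\big).
\end{equation}
So $\beta_{n,V}$ is concave and continuous, or identically $+\infty$. A change of lattice or norm changes it by a uniformly bounded amount, and $\beta_{n,V\oplus V'}\leq\beta_{n,V}$.

For example, let $\bmH$ be the diagonal torus of $\bmL=\SL_2$, let $\gamma_n=\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$, and let $V$ be the standard representation. Then $\beta_{n,V}(t)=\min\big(t,\frac12\log(1+n^2)-t\big)$.

\begin{lem}\label{lemPoly}
Fix $V$ and write $\beta_n=\beta_{n,V}$.
\begin{enumerate}
\item For each compact $K\subset X$ there is $C$ such that $\nu_{n,t}(K)>0$ implies $\beta_n(t)\geq-C$.
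\item Let $r,r'\in\R$ and $\kappa>0$. For all large $n$,
\[
0<\Vol\{\beta_n\geq r'\}\leq(1+\kappa)\Vol\{\beta_n\geq r\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\nu_{n,t}(K)>0$, there is $h\in H$ with $\pi_H(h)\in t+Q+B$ and $\gamma_nh\gamma_n^{-1}\Gamma\in K$. For an integral $\bmH_n$-eigenvector $w$ we then have
\[
\|\gamma_nh\gamma_n^{-1}w\|\geq\min_{g\Gamma\in K}\sys(gV(\Z))>0.
\]
The left side is $e^{\la\chi,s\ra}\|b_{n,t}w\|$ with $\chi\in\Phi$ and $s\in Q+B$, and the factor $e^{\la\chi,s\ra}$ is bounded.

(2) We first show that $\sup_W\beta_n\to+\infty$. It is enough to prove this along some subsequence of any given subsequence. So assume that, for each $\chi\in\Phi$, either $m_n(\chi)\to+\infty$ or $m_n(\chi)$ is attained by a vector independent of $n$. Let $\chi_1,\dots,\chi_q$ be the characters of the second kind and $w_1,\dots,w_q$ the corresponding vectors.

Suppose that $\sum k_i\chi_i$ vanishes on $W$, with all $k_i\geq0$ and not all zero. As $W$ is a rational subspace, we may take the $k_i$ to be integers with $\sum k_i\chi_i=p^*\psi$ for some $\psi\in X^*(\bmL)$. Twist the action of $\bmL$ on the appropriate tensor power of $V$ by $\psi^{-1}$. Then $\bigotimes w_i^{\otimes k_i}$ is fixed by every $\bmH_n$, and hence by $\bmL$, by (M). A non-zero pure tensor determines the lines of its factors. So $w_i$ is an $\bmL$-eigenvector whenever $k_i>0$, contrary to its choice.

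Thus $0$ is not in the convex hull of the $\chi_i|_W$, and there is $t\in W$ with $\la\chi_i,t\ra>0$ for all $i$. By \eqref{eqBeta}, $\liminf_n\beta_n(st)\to+\infty$ as $s\to+\infty$. This proves the claim.

Now choose $t_n$ with $\beta_n(t_n)\to+\infty$, and $\tau\in(0,1)$ with $(1-\tau)^{-\dim W}\leq1+\kappa$. For large $n$ the set $\{\beta_n\geq r'\}$ is a neighborhood of $t_n$, and concavity gives
\[
\tau t_n+(1-\tau)\{\beta_n\geq r'\}\subset\{\beta_n\geq r\}.
\]
Taking volumes proves (2).
\end{proof}

The following is proved in Sections \ref{secI} and \ref{secII}.

\begin{prop}\label{propDeep}
If $\{t_n\}$ is deep, then $\nu_{n,t_n}\to\mu_L|_{X_B}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmGamma}]
Fix $f_0\geq0$ in $C_c(X)$ with $\mu_L(f_0)=1$, and let $f\in C_c(X)$. We show that $\mu_n(f)/\mu_n(f_0)\to\mu_L(f)$. Choose $B$ so that $K:=\supp f\cup\supp f_0$ lies in $X_B$, and let $0<\kappa<1/2$.

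There are a representation $V$ and a number $r$ such that, for all large $n$,
\begin{equation}\label{eqUniform}
\beta_{n,V}(t)\geq r\implies|\nu_{n,t}(\phi)-\mu_L(\phi)|<\kappa\quad\text{for }\phi\in\{f,f_0\}.
\end{equation}
To see this, list the countably many isomorphism classes of representations of $\bmG$ as $V_1,V_2,\dots$. If the assertion failed for $V=V_1\oplus\dots\oplus V_i$ and $r=i$, for every $i$, then counterexamples with $n_1<n_2<\cdots$ would form a deep sequence that violates Proposition \ref{propDeep}.

Put $v_n:=\Vol\{\beta_{n,V}\geq r\}$ and let $n$ be large. Then $v_n>0$ by Lemma \ref{lemPoly}, and $v_n\leq2\mu_n(f_0)<\infty$ by \eqref{eqPieces} and \eqref{eqUniform}. By Lemma \ref{lemPoly} again, the set of $t$ with $\beta_{n,V}(t)<r$ and $\nu_{n,t}(K)>0$ has volume at most $\kappa v_n$. Each $\nu_{n,t}$ has mass $\Vol(B)$, so
\begin{equation}\label{eqRatio}
\big|v_n^{-1}\mu_n(\phi)-\mu_L(\phi)\big|\leq\kappa\big(1+\Vol(B)\|\phi\|_\infty\big)\quad\text{for }\phi\in\{f,f_0\}.
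\end{equation}
Since $\kappa$ is arbitrary, $\mu_n(f)/\mu_n(f_0)\to\mu_L(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
If (1) fails, then along a subsequence $g_n\in\delta_n\gamma_nH$ with $\gamma_n\in\Gamma$ and $\delta_n\to\delta$ in $G$. Thus $(g_n)_*\mu_H=(\delta_n\gamma_n)_*\mu_H$. Take $\bmL$ minimal among the observable subgroups that contain $\gamma_n\bmH\gamma_n^{-1}$ for infinitely many $n$, and keep only those $n$.

Let $\bmL$ be the stabilizer of $v_L$, and let $v$ be a rational vector in a representation of $\bmL$. Embed this representation in one of $\bmG$. The stabilizer of $v$ in $\bmL$ is the stabilizer of $(v_L,v)$ in $\bmG$, so it is observable. By minimality, (M) holds. Theorem \ref{thmGamma} and $\delta_n\to\delta$ now give (2).
\end{proof}

\subsection{Step I: limits do not charge subvarieties}\label{secI}

In this subsection and the next, fix a deep sequence and write
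\[
b_n:=b_{n,t_n},\qquad g_n:=\gamma_nh_{t_n}=b_n\gamma_n,\qquad \nu_n:=\nu_{n,t_n}=(g_n)_*\sigma .
\]
Since $b_n\in{}^\circ L$, it fixes every $\bmL$-eigenvector. So depth has the following consequence.
\begin{itemize}
\item[(D)] Given a representation of $\bmG$ and $R>0$, for all large $n$, every integral $\bmH_n$-eigenvector $w$ with $\|b_nw\|\leq R$ is an $\bmL$-eigenvector and satisfies $b_nw=w$.
\end{itemize}

\begin{lem}\label{lemAvoid}
Let $V$ be a representation of $\bmG$, and let $A\subset V(\R)$ be a real subspace that contains no non-zero $\bmL$-stable rational subspace. For every $\eta>0$ there is $\ep>0$ with the following property. For every $R\geq1$ there is $T\in\GL(V(\R))$, equal to the scalar $R^{-1}$ on $A$, such that for all large $n$
\[
\nu_n\{g\Gamma\in X\mid\sys(TgV(\Z))<\ep\}<\eta .
\]
\end{lem}

\begin{proof}
First, $A_{j,l}$ contains no $\bmL$-eigenvector $w$. For antisymmetrization would turn $w$ into an $\bmL$-eigenvector of $V^{\otimes jl}$ that lies in $A^{\otimes jl}$. Viewed as a linear map $(V^*)^{\otimes(jl-1)}\to V$, it would have as image a non-zero $\bmL$-stable rational subspace of $A$.

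Take $\ep$ from Lemma \ref{lemNondiv} with $c=1$. Let $T$ be $R^{-1}$ on $A$ and a scalar $S\geq1$ on $A^\perp$. On $V_{j,l}$ the operator $T$ is symmetric. It equals $R^{-jl}$ on $A_{j,l}$, and its eigenvalues on the orthogonal complement are at least $SR^{1-jl}$. There are finitely many integral $\bmL$-eigenvectors $w\in V_{j,l}$ with $\|w\|\leq R^{jl}$, and none lies in $A_{j,l}$. Fix $S$ so large that $\|Tw\|\geq1$ for all of them, for all $j$ and $l$.

The integral $\bmH$-eigenvectors of $V_{j,l}$ are the vectors $\gamma_n^{-1}w$, with $w$ an integral $\bmH_n$-eigenvector, and $Tg_n\gamma_n^{-1}w=Tb_nw$. Suppose $\|Tb_nw\|<1$. Then $\|b_nw\|\leq R^{jl}$. For large $n$, (D) shows that $b_nw=w$ is one of the finitely many vectors above, contradicting the choice of $S$. So Lemma \ref{lemNondiv} applies to $Tg_n$ for large $n$, and gives the assertion.
\end{proof}

\begin{coro}\label{coroZariski}
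The sequence $\{\nu_n\}$ is tight. If $\nu$ is one of its limit points and $P\in\R[\bmL]$ is a non-zero regular function, then
\[
\nu\{g\Gamma\mid g\in L,\ P(g)=0\}=0 .
\]
\end{coro}

\begin{proof}
Tightness follows from \eqref{eqMahler} and Lemma \ref{lemAvoid}, with $V$ faithful, $A=0$ and $R=1$.

The function $P$ is a real linear combination of matrix coefficients defined over $\Q$. Hence $P(g)=\ell(gv)$, where $v\neq0$ is a rational vector in a representation $V'$ of $\bmL$ and $\ell$ is a real linear form on $V'(\R)$. Choose these data with $\dim V'$ minimal. Then $A:=\ker\ell$ contains no non-zero $\bmL$-stable rational subspace, since we could otherwise pass to the quotient. Embed $V'$ in a representation $V$ of $\bmG$, and rescale $v$ to be integral.

Let $\eta,\ep,R,T$ be as in Lemma \ref{lemAvoid}. The set in that lemma is open, so it has $\nu$-measure at most $\eta$. If $P(g)=0$, then $gv\in A$ and $Tgv=R^{-1}gv$. Therefore
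\[
\nu\{g\Gamma\mid g\in L,\ P(g)=0,\ \|gv\|<\ep R\}\leq\eta .
\]
As $\ep$ does not depend on $R$, we may let $R\to\infty$, and then $\eta\to0$.
\end{proof}

\subsection{Step II: invariance}\label{secII}

We use Ratner's theorem \cite{Rat} in its arithmetic form. For the rationality of $\bmF$, see \cite[Proposition 3.2]{Sha}.

\begin{thm}\label{thmRatner}
Let $U\subset L$ be a one-parameter unipotent subgroup. Every ergodic $U$-invariant probability measure on $L/\Gamma_L$ is the $gFg^{-1}$-invariant probability measure on $gF\Gamma_L/\Gamma_L$, for some $g\in L$ and some connected $\Q$-subgroup $\bmF$ of $\bmL$ with $g^{-1}Ug\subset F$.
\end{thm}

It does not matter that $\Gamma_L$ may have infinite covolume in $L$: an ergodic measure lives on a single fibre of $\pi_L$, which is a translate of ${}^\circ L/\Gamma_L$.

Pass to a subsequence with $\nu_n\to\nu$. By tightness, the convergence holds for all bounded continuous test functions. Consider the connected normal subgroups $\bmN$ of $\bmL$ that have no non-trivial characters and for which $N$ preserves $\nu$. This class contains the trivial group and is closed under products. From now on $\bmN$ is its largest member.

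\begin{lem}\label{lemUnip}
Every one-parameter unipotent subgroup $U\subset L$ that preserves $\nu$ lies in $N$.
\end{lem}

\begin{proof}
Let $\bmN'$ be the smallest $\Q$-subgroup that contains all $L$-conjugates of $U$. By minimality it is connected and has no non-trivial characters. It is normalized by the Zariski dense subgroup $L\cap\bmL(\Q)$, so it is normal.

If a connected $\Q$-subgroup $\bmF$ of $\bmL$ does not contain $\bmN'$, then
\[
\{g\in L\mid g^{-1}Ug\subset F\}=\{g\in L\mid \Ad(g^{-1})\operatorname{Lie}(U)\subset\frakf\}
\]
is a proper subset of $L$ defined by real regular functions. Its image in $X$ is $\nu$-null by Corollary \ref{coroZariski}. This image carries every measure in Theorem \ref{thmRatner} that is associated with $\bmF$. There are countably many $\bmF$, so almost every ergodic component of $\nu$ has $\bmF\supset\bmN'$. Such a component is invariant under $gFg^{-1}\supset N'$. Hence $N'$ preserves $\nu$, and $U\subset N'\subset N$.
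\end{proof}

\begin{lem}\label{lemInv}
Let $u\in L$ and $y_n\in H$. If $\pi_H(y_n)\to0$ and $g_ny_ng_n^{-1}N\to uN$ in $L/N$, then $u$ preserves $\nu$.
\end{lem}

\begin{proof}
Put $u_n:=g_ny_ng_n^{-1}\in H_n$. Then $(u_n)_*\nu_n-\nu_n=(g_n)_*((y_n)_*\sigma-\sigma)$. Its total variation is the volume of the symmetric difference of $Q+B$ and $\pi_H(y_n)+Q+B$, which tends to $0$.

The $N$-orbits in $X$ are closed and of finite volume; they are the fibres of $X\to L/N\Gamma_L$. For $f\in C_c(X)$, let $\bar f(x)$ be the average of $f$ over $Nx$. Averaging commutes with translation by $L$ and does not increase the supremum norm. It preserves integrals against $\nu$, which is $N$-invariant. In particular $\bar f$ is bounded, continuous and $N$-invariant, and $\bar f\circ u_n\to\bar f\circ u$ uniformly. Hence
\[
\nu(f\circ u)=\nu(\bar f\circ u)=\lim_n\nu_n(\bar f\circ u_n)=\lim_n\nu_n(\bar f)=\nu(\bar f)=\nu(f).\qedhere
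\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propDeep}]
We must show that $\nu=\mu_L|_{X_B}$, and we may pass to further subsequences.

\emph{The maps $\frakh\to\frakl/\frakn$ induced by $\Ad(g_n)$ are bounded.} Otherwise, along a subsequence, there are $Y_n\to0$ in $\frakh$ and $Z\in\frakl\setminus\frakn$ with $\Ad(g_n)Y_n\to Z$ modulo $\frakn$. Take a representation $V'$ of $\bmL$ with kernel $\bmN$, and embed it in a representation $V$ of $\bmG$. On $V$ the eigenvalues of $\Ad(g_n)Y_n$ are those of $Y_n$, and tend to $0$. So $Z$ acts nilpotently on $V'$. Its semisimple Jordan component therefore lies in $\frakn$, and we may replace $Z$ by its nilpotent component. By Lemma \ref{lemInv} with $y_n=\exp(sY_n)$, the unipotent group $\{\exp(sZ)\}_{s\in\R}$ preserves $\nu$. This contradicts Lemma \ref{lemUnip}.

\emph{Along a subsequence, $\bmN\bmH_n=\bmL$.} Fix an integral basis of $\frakh$. Along a subsequence there are fixed members $E_1,\dots,E_k$ of it such that the vectors $\Ad(\gamma_n)E_i$ give a basis of $(\frakn+\frakh_n)/\frakn$. Let $w_N$ be an integral vector that spans $\wedge^{\dim\frakn}\frakn$. Then
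\[
w_n:=w_N\wedge\Ad(\gamma_n)E_1\wedge\dots\wedge\Ad(\gamma_n)E_k\in\wedge^{\dim\frakn+k}\frakg
\]
represents $\frakn+\frakh_n$, so it is an integral $\bmH_n$-eigenvector. Since $b_n$ fixes the $\bmL$-eigenvector $w_N$,
\[
b_nw_n=w_N\wedge\Ad(g_n)E_1\wedge\dots\wedge\Ad(g_n)E_k .
\]
This is bounded by the previous paragraph. By (D), for large $n$ the vector $w_n=b_nw_n$ is an $\bmL$-eigenvector of bounded norm. It is thus constant along a subsequence. Along that subsequence $\bmN\bmH_n$ is a fixed normal subgroup of $\bmL$, and it equals $\bmL$ by \eqref{eqNormal}.

\emph{Conclusion.} It follows that $\bmN\cdot{}^\circ\bmH_n$ is normal in $\bmL$, with a split torus as quotient. So it contains ${}^\circ\bmL$, and ${}^\circ L\subset g_n\,{}^\circ H\,g_n^{-1}N$. For each $u\in{}^\circ L$ we can therefore apply Lemma \ref{lemInv} with suitable $y_n\in{}^\circ H$. Hence $\nu$ is ${}^\circ L$-invariant, and its conditional measures on the fibres of $\pi_L$ are the invariant probability measures. Finally $(\pi_L)_*\nu=\Vol|_B$, by \eqref{eqPieces} and tightness. Thus $\nu=\mu_L|_{X_B}$.
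\end{proof}

This completes the proofs of Theorems \ref{thmMain} and \ref{thmGamma}.

\subsection{Complements}\label{secCompl}

\begin{coro}
For the subsequence, $\delta$ and $\bmL$ found in the proof of Theorem \ref{thmMain}, the sets $g_nH\Gamma/\Gamma$ converge to $\delta L\Gamma/\Gamma$ in the Chabauty topology.
\end{coro}

\begin{proof}
We have $g_nH\Gamma/\Gamma\subset\delta_nX$ with $X$ closed, so all accumulation points lie in $\delta X$. Conversely, an open set that meets $\delta X$ has positive measure for $\delta_*\mu_L$, so it meets $g_nH\Gamma/\Gamma$ for all large $n$.
\end{proof}

The scalars can be read from a single representation.

\begin{coro}
Keep the notation and normalizations from the beginning of Section \ref{secEqui}. Let $V'$ be a representation of $\bmG$ that contains all the spaces $V''_{j,l}$ for some faithful representation $V''$. For $0<c\leq\sys(V'(\Z))$ put
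\[
\Omega_n:=\{t\in W\mid \|\gamma_nh_tw\|\geq c\text{ for all integral $\bmH$-eigenvectors } w\in V'\}.
\]
Then $\Vol(\Omega_n)^{-1}(\gamma_n)_*\mu_H\to\mu_L$.
\end{coro}

\begin{proof}
Integral $\bmL$-eigenvectors are fixed by $b_{n,t}$ and have norm at least $c$. So $\Omega_n=\{\beta_{n,V'}\geq\log c\}$. In \eqref{eqUniform} we may assume that $V'$ is a direct summand of $V$ and that $r\geq\log c$. By Lemma \ref{lemNondiv} for $V''$ and by \eqref{eqMahler}, one compact set has positive $\nu_{n,t}$-measure for all $n$ and all $t\in\Omega_n$. Lemma \ref{lemPoly}(1) then gives $C$ with
\[
\{\beta_{n,V}\geq r\}\subset\Omega_n\subset\{\beta_{n,V}\geq-C\}.
\]
Hence $\Vol(\Omega_n)/v_n\to1$ by Lemma \ref{lemPoly}(2), and the assertion follows from \eqref{eqRatio}.
\end{proof}

When $\mu_L$ is finite, we have $W=\fraks_H$, no splitting of the sequence is needed, and $\mu_L$ is a probability measure. In this case the corollary is \cite[Theorem 1.6]{Zha}.

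\end{document}
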